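# One derivation, two readings: a short proof that Krivine's witness extraction is Friedman's

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miquel showed that a negative translation turns Krivine's witness extraction for $\Sigma^0_1$ formulas of second-order arithmetic into Friedman's. We give a short, self-contained proof for the same machine and the same translation. Both methods arise from one small typing derivation, by interpreting a predicate variable in two ways. That they return the same witness follows from an exact simulation, obtained by adding one clause to the graph of the translation. We need no intuitionistic realizability model, no reduction under $\lambda$, and no postponement or confluence theorem. We also correct two statements of the original paper.

## 1. Previous work and what is new

Friedman [5] extracts a witness from a classical proof of $\exists x\,f(x)=0$ by a negative translation in which the goal itself replaces falsity. Griffin [6] connected classical proofs with control operators, and Murthy [11] related Friedman's method to continuation-passing style (CPS). Krivine's realizability [7] runs classical proofs directly on a stack machine. Oliva and Streicher [12] explained a variant of it as a negative translation followed by intuitionistic realizability, representing stacks by pairs as in [14].

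The theorem considered here is Miquel's ([8]; [9, §5.2 and §8]). For second-order arithmetic with primitive numerals, Krivine's extraction process returns a correct witness, and its CPS translation is Friedman's intuitionistic proof, which computes that witness. Later work treats first-order theories in continuation models [1], or relates the two kinds of realizability in general frameworks [2, 3, 10]. I know of no simpler proof of Miquel's theorem than his own.

The present proof simplifies it in three ways.

1. **No rewriting theory.** In [9], the recursor is simulated only up to conversion under $\lambda$. To compose such steps, §7.3 of that paper develops parallel inner reduction and a postponement theorem. We replace this by the single clause (†) of Section 5.
2. **One induction on proofs instead of three.** In [9], classical adequacy, intuitionistic adequacy and type preservation are separate results. We prove the first and third together. The second, and the model it concerns, are not needed.
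3. **One extraction argument instead of two.** In [9], Krivine's extractor is verified by computing the denotations of true and false equalities, and its translation is then typed by hand. Here both facts follow from derivation (3) in Section 4.

The definitions are those of [9]. The adequacy argument is Krivine's, and we prove it in full. Simulating a run by partly reduced translations goes back to Plotkin's colon translation [13]. The proof of the theorem uses no cited result.

## 2. Setting and statement

Expressions $e$ are built from variables and symbols for the primitive recursive functions. These include $0$, $s$ and $\mathrm{neg}$, where $\mathrm{neg}(0)=1$ and $\mathrm{neg}(sx)=0$. The letter $v$ denotes a first- or second-order variable, and $\bot$ is $\forall Z\,Z$.

Both type systems below have the usual Curry-style rules for variables, $\Rightarrow$ and $\forall$. Both have a conversion rule for a congruence $\cong$ on formulas that contains the defining equations of the function symbols. Quantifier rules and conversion leave the proof term unchanged. As usual, derivations are stable under weakening and substitution.

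### The machine

Terms are $\lambda$-terms with constants $\mathsf{cc}$, $\mathsf s$, $\mathsf{rec}$, $\mathsf{stop}$, a numeral $\hat n$ for each $n\in\mathbb N$, and $\mathsf k_\pi$ for each stack $\pi$. A stack is a list $t_1\cdot\ldots\cdot t_r\cdot\diamond$ of closed terms. A process is a pair $t\star\pi$ with $t$ closed. Evaluation is given by:

$$
\begin{array}{rcl}
tw\star\pi&\succ&t\star w\cdot\pi\\
\lambda x.t\star w\cdot\pi&\succ&t[w/x]\star\pi\\
\mathsf{cc}\star w\cdot\pi&\succ&w\star\mathsf k_\pi\cdot\pi\\
\mathsf k_\rho\star w\cdot\pi&\succ&w\star\rho\\
\mathsf s\star\hat n\cdot w\cdot\pi&\succ&w\star\widehat{n+1}\cdot\pi\\
\mathsf{rec}\star a\cdot b\cdot\hat0\cdot\pi&\succ&a\star\pi\\
\mathsf{rec}\star a\cdot b\cdot\widehat{n+1}\cdot\pi&\succ&b\star\hat n\cdot(\mathsf{rec}\,a\,b\,\hat n)\cdot\pi.
\end{array}
$$

### Classical arithmetic $\mathrm{PA2}^+$

Formulas $A,B$ and argument types $H$ are

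$$A,B::=X(\vec e)\mid\mathrm{null}(e)\mid H\Rightarrow B\mid\forall v\,A,\qquad H::=A\mid\{e\}.$$

The congruence includes $\mathrm{null}(se)\cong\bot$. We write $\top$ for $\mathrm{null}(0)$, $e=e'$ for $\forall Z(Z(e)\Rightarrow Z(e'))$, and $\forall^{\mathbb N}x\,A$ for $\forall x(\{x\}\Rightarrow A)$.

Proof terms are the terms without $\mathsf{stop}$ or $\mathsf k_\pi$. Contexts consist of declarations $x:H$. The constants have types

$$
\begin{aligned}
\hat n&:\{n\},\qquad \mathsf{cc}:((A\Rightarrow B)\Rightarrow A)\Rightarrow A,\\
\mathsf s&:\forall^{\mathbb N}z\,\forall Z((\{sz\}\Rightarrow Z)\Rightarrow Z),\\
\mathsf{rec}&:\forall Z\bigl(Z(0)\Rightarrow\forall^{\mathbb N}y(Z(y)\Rightarrow Z(sy))\Rightarrow\forall^{\mathbb N}z\,Z(z)\bigr).
\end{aligned}
$$

Finally, rule $(\top)$ gives $\Gamma\vdash t:\top$ whenever $\Gamma$ declares the free variables of $t$. Only variables and numerals can have a type $\{e\}$. These auxiliary judgments let us treat the two implications of [9] together.

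### Intuitionistic arithmetic $\mathrm{HA2}$

Formulas are built from $X(\vec e)$, $\mathrm{null}(e)$ and $\mathrm{nat}(e)$ using $\Rightarrow,\wedge,\forall,\exists$. There are rules of $\exists$-introduction, and the congruence includes

$$\mathrm{null}(0)\cong\exists Z\,Z,\qquad \mathrm{null}(se)\cong\bot,\qquad(\exists v\,C)\Rightarrow D\cong\forall v(C\Rightarrow D),$$

where $v$ is not free in $D$. The constants are $\mathsf{pair},\mathsf{fst},\mathsf{snd}$, with their usual types, and

$$
\begin{aligned}
0&:\mathrm{nat}(0),\qquad \mathsf S:\forall z(\mathrm{nat}(z)\Rightarrow\mathrm{nat}(sz)),\\
\mathsf{Rec}&:\forall Z\bigl(Z(0)\Rightarrow\forall y(\mathrm{nat}(y)\Rightarrow Z(y)\Rightarrow Z(sy))\Rightarrow\forall z(\mathrm{nat}(z)\Rightarrow Z(z))\bigr).
\end{aligned}
$$

Put $\bar n=\mathsf S^n0$ and $\langle M,N\rangle=\mathsf{pair}\,M\,N$. Longer tuples nest to the right. *Weak reduction* $\to$ consists of $\beta$, the two projection rules, and

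$$\mathsf{Rec}\,M\,N\,0\to M,\qquad \mathsf{Rec}\,M\,N\,(\mathsf SL)\to N\,L\,(\mathsf{Rec}\,M\,N\,L),$$

applied anywhere except under $\lambda$.

The counterpart of $(\top)$ is the rule $(\bot)$, which gives $\Delta\vdash M:\bot\Rightarrow D$ whenever $\Delta$ declares the free variables of $M$. It proves no new formula, since $\lambda k.k$ already has this type. The rule is absent from [9], but type preservation fails without it. We include it for now. Section 6 gives the counterexample and the form of the theorem that holds without the rule.

### The translation of terms

Define pattern abstraction by

$$\lambda\langle k\rangle.M=\lambda k.M,\qquad \lambda\langle x,\vec y\rangle.M=\lambda h.(\lambda x.\lambda\langle\vec y\rangle.M)(\mathsf{fst}\,h)(\mathsf{snd}\,h).$$

Four weak steps consume one component of a tuple, so

$$(\lambda\langle\vec x\rangle.M)\langle\vec N\rangle\to^+M[\vec N/\vec x].\tag{1}$$

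Put $J_K=\lambda\langle y,h\rangle.\,yK$ and $T_b=\lambda xwk.\,b\langle x,\lambda h.wh,k\rangle$. With auxiliary variables chosen fresh, Miquel's translation is:

$$
\begin{array}{ll}
x^*=x&\hat n^*=\bar n\\
(tw)^*=\lambda k.\,t^*\langle w^*,k\rangle&(\lambda x.t)^*=\lambda\langle x,k\rangle.\,t^*k\\
\mathsf{cc}^*=\lambda\langle x,k\rangle.\,x\langle J_k,k\rangle&\mathsf k_\rho^*=J_{\rho^*}\\
\mathsf s^*=\lambda\langle x,y,k\rangle.\,y\langle\mathsf Sx,k\rangle\qquad&\mathsf{rec}^*=\lambda\langle a,b,x,k\rangle.\,\mathsf{Rec}\,a\,T_b\,x\,k\\
\mathsf{stop}^*=\lambda k.k&\diamond^*=0\\
(t\cdot\pi)^*=\langle t^*,\pi^*\rangle&(t\star\pi)^*=t^*\pi^*.
\end{array}
$$

### The two interpretations of formulas

The negative translation depends on an $\mathrm{HA2}$ formula $R$. We keep bound variables and eigenvariables distinct from the free variables of $R$.

Realizability depends on a *pole* $\mathcal P$, a set of processes such that $p\succ q\in\mathcal P$ implies $p\in\mathcal P$. It also depends on a valuation, which assigns a number to each individual variable and a function from $\mathbb N^r$ to sets of stacks to each $r$-ary predicate variable. We leave the valuation implicit.

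$$
\begin{array}{c|c|c}
A&A^\perp&\|A\|\\\hline
X(\vec e)&X(\vec e)&\text{the value of }X(\vec e)\\
\mathrm{null}(e)&\mathrm{null}(\mathrm{neg}(e))&\varnothing\text{ if }e=0,\text{ otherwise all stacks}\\
H\Rightarrow B&H^{\neg\neg}\wedge B^\perp&\{w\cdot\pi:w\in|H|,\ \pi\in\|B\|\}\\
\forall v\,B&\exists v\,B^\perp&\text{the union of }\|B\|\text{ over all values of }v
\end{array}
$$

Here

$$
\begin{array}{ll}
A^{\neg\neg}=A^\perp\Rightarrow R,\qquad&|A|=\{t:\ t\star\pi\in\mathcal P\text{ for all }\pi\in\|A\|\},\\
\{e\}^{\neg\neg}=\mathrm{nat}(e),&|\{e\}|=\{\hat n\},\text{ where }n\text{ is the value of }e.
\end{array}
$$

A *universal realizer* of a closed formula $A$ is a term that lies in $|A|$ for every pole.

### The theorem

Let $f$ be a unary primitive recursive function symbol, and put

$$
\begin{aligned}
E&=\forall Z\bigl(\forall^{\mathbb N}x(f(x)=0\Rightarrow Z)\Rightarrow Z\bigr),\\
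R&=\exists x\bigl(\mathrm{nat}(x)\wedge\mathrm{null}(f(x))\bigr),\\
u&=\lambda xy.\,y\,(\mathsf{stop}\,x).
\end{aligned}
$$

Thus $E$ and $R$ are the classical and intuitionistic statements that $f$ has a zero.

**Theorem.**

**(a)** *Every closed proof term of $E$ is a universal realizer of $E$. For every universal realizer $t$ of $E$ and every stack $\pi$, there is $n$ with $f(n)=0$ such that*
$$t\star u\cdot\pi\ \succ^*\ \mathsf{stop}\star\hat n\cdot\pi.$$
*This remains true if the machine has further instructions and rules.*

**(b)** *If $\vdash t:E$, then $\vdash(t\star u\cdot\diamond)^*:R$ in $\mathrm{HA2}$. This is Friedman's proof: $t$ is translated with return formula $R$, and $\mathsf{stop}$ becomes the introduction rule of $R$.*

**(c)** *For every process $p$, typed or not, $p\succ^*\mathsf{stop}\star\hat n\cdot\diamond$ implies $p^*\to^*\langle\bar n,0\rangle$. In particular, the proof in (b) computes the witness that (a) gives for $\pi=\diamond$.*

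## 3. Typing and adequacy in one induction

**Lemma 1.** *Let $R$ and $\mathcal P$ be arbitrary, and suppose $\Gamma\vdash t:H$. Then:*

1. *$\Gamma^{\neg\neg}\vdash t^*:H^{\neg\neg}$ in $\mathrm{HA2}$.*
2. *Under any valuation, $t\sigma\in|H|$ for every substitution $\sigma$ such that $\sigma(x)\in|G|$ for all $(x:G)\in\Gamma$.*

*Proof.* We use induction on the derivation.

**Variables, numerals, quantifiers, conversion and $(\top)$.** Variables and numerals are immediate. By induction on formulas, both interpretations commute with substitution: substituting $B$ for $X$ corresponds to interpreting $X$ by $B^\perp$, respectively by $\|B\|$. The quantifier rules therefore follow from

$$(\forall v\,A)^{\neg\neg}\cong\forall v\,A^{\neg\neg},\qquad|\forall v\,A|=\bigcap_v|A|.\tag{2}$$

Both interpretations respect the arithmetic equations. For the remaining conversion, $\mathrm{null}(se)^\perp\cong\exists Z\,Z=\bot^\perp$, and both $\|\mathrm{null}(se)\|$ and $\|\bot\|$ consist of all stacks. Rule $(\top)$ follows from $\top^{\neg\neg}\cong\bot\Rightarrow R$ and $\|\top\|=\varnothing$. This is the only use of $(\bot)$.

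**A common notation.** For the other rules we use notation with two readings. In the syntactic reading, source terms stand for their translations, and we work in an extension of $\Gamma^{\neg\neg}$. In the semantic reading, they stand for their instances under $\sigma$.

$$
\begin{array}{c|c|c}
&\text{syntactic}&\text{semantic}\\\hline
a\Vdash H&a:H^{\neg\neg}&a\in|H|\\
\pi\div B&\pi:B^\perp&\pi\in\|B\|\\
q\text{ is safe}&q:R&q\in\mathcal P\\
a\cdot\pi,\quad a\star\pi,\quad\mathsf k_\pi&\langle a,\pi\rangle,\quad a\,\pi,\quad J_\pi&\text{themselves}\\
x^+&\mathsf Sx&\text{the numeral after }x
\end{array}
$$

Three principles hold in both readings.

- **Cons.** If $a\Vdash H$ and $\pi\div B$, then $a\cdot\pi\div H\Rightarrow B$.
- **Cut.** If $a\Vdash B$ and $\pi\div B$, then $a\star\pi$ is safe.
- **Match.** Suppose $a=\lambda\langle x_1,\dots,x_r,\pi\rangle.q$, respectively $a\star x_1\cdot\ldots\cdot x_r\cdot\pi\succ^*q$. If $q$ is safe whenever $x_i\Vdash H_i$ and $\pi\div B$, then $a\Vdash H_1\Rightarrow\dots\Rightarrow H_r\Rightarrow B$.

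Cons and Cut follow from the definitions. Semantically, Match is the closure property of $\mathcal P$. Syntactically, it follows by induction on $r$, using the types of $\mathsf{fst}$ and $\mathsf{snd}$. In Match we may also insert universal quantifiers in front or after any arrow, provided the safety check is made for fresh variables, respectively for all their values. This follows from (2) and the definition of $\|\forall v\,B\|$.

**Application, abstraction, $\mathsf{cc}$ and $\mathsf s$.** In each row below, $q$ is safe by Cons and Cut, so Match gives the goal.

$$
\begin{array}{l|l|l}
\text{goal}&\text{assumptions}&q\\\hline
tw\Vdash B&\pi\div B&t\star w\cdot\pi\\
\lambda x.t\Vdash H\Rightarrow B&x\Vdash H,\ \ \pi\div B&t\star\pi\\
\mathsf k_\rho\Vdash A\Rightarrow B\text{, given }\rho\div A&y\Vdash A,\ \ \pi\div B&y\star\rho\\
\text{the type of }\mathsf{cc}&x\Vdash(A\Rightarrow B)\Rightarrow A,\ \ \pi\div A&x\star\mathsf k_\pi\cdot\pi\\
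\text{the type of }\mathsf s&x\Vdash\{z\},\ \ y\Vdash\{sz\}\Rightarrow Z,\ \ \pi\div Z&y\star x^+\cdot\pi
\end{array}
$$

The first row uses the induction hypotheses $t\Vdash H\Rightarrow B$ and $w\Vdash H$. The second uses $t\Vdash B$, with the context or $\sigma$ extended by $x$. The fourth uses the third, and the fifth uses $x^+\Vdash\{sz\}$.

**The recursor.** Assume $a\Vdash Z(0)$ and $b\Vdash\forall^{\mathbb N}y(Z(y)\Rightarrow Z(sy))$. By (2), Cons and Cut,

$$b\star x\cdot w\cdot\pi\text{ is safe whenever }x\Vdash\{y\},\ w\Vdash Z(y),\ \pi\div Z(sy).\tag{$*$}$$

Syntactically, $(*)$ applied to $\lambda h.wh$ gives

$$T_b:\forall y\bigl(\mathrm{nat}(y)\Rightarrow Z(y)^{\neg\neg}\Rightarrow Z(sy)^{\neg\neg}\bigr).$$

Using $\mathsf{Rec}$ at the predicate $Z(\cdot)^{\neg\neg}$, we get $\mathsf{Rec}\,a\,T_b\,x\,k:R$ for $x:\mathrm{nat}(z)$ and $k:Z(z)$.

Semantically, we show by induction on $n$ that $\mathsf{rec}\star a\cdot b\cdot\hat n\cdot\pi$ is safe for all $\pi\div Z(n)$. For $n=0$ it evaluates to the safe process $a\star\pi$. The claim for $n$ gives $\mathsf{rec}\,a\,b\,\hat n\Vdash Z(n)$, by three application steps. Then $(*)$ gives the claim for $n+1$.

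In both readings, Match concludes. ∎

## 4. One derivation gives (a) and (b)

Let $X$ be a unary predicate variable, and put

$$\Sigma=\forall^{\mathbb N}x\,X(f(x)),\qquad C=\forall^{\mathbb N}x\bigl(f(x)=0\Rightarrow X(0)\bigr).$$

Note that $C\Rightarrow X(0)$ is an instance of $E$. Since a hypothesis $y:f(x)=0$ has the instance $X(f(x))\Rightarrow X(0)$, we can derive

$$z:\Sigma\ \vdash\ \lambda xy.\,y\,(z\,x):C.\tag{3}$$

It remains to choose $X$ so that $\mathsf{stop}$ can serve as $z$.

**Proof of (a): Krivine's reading.** The first assertion is Lemma 1(2). For the second, interpret $X(0)$ by $\{\pi\}$, and $X(m)$ by $\varnothing$ for $m>0$. Whatever the pole,

$$\|\Sigma\|=\{\hat n\cdot\pi:f(n)=0\}.$$

Let $\mathcal P$ consist of the processes that evaluate to $\mathsf{stop}\star\rho$ for some $\rho\in\|\Sigma\|$. Then $\mathsf{stop}\in|\Sigma|$, so Lemma 1(2) applied to (3) gives $u\in|C|$. Hence $u\cdot\pi\in\|C\Rightarrow X(0)\|\subseteq\|E\|$, and $t\star u\cdot\pi\in\mathcal P$.

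Neither this argument nor Lemma 1(2) assumes that the listed instructions and rules are the only ones. ∎

**Proof of (b): Friedman's reading.** Apply Lemma 1(1) to (3) and to $\vdash t:C\Rightarrow X(0)$. Substitute $\mathrm{null}$ for $X$ in the resulting $\mathrm{HA2}$ derivations, and let $C'$ be the resulting instance of $C^{\neg\neg}$. The formula $\Sigma^\perp$ becomes

$$\exists x\bigl(\mathrm{nat}(x)\wedge\mathrm{null}(f(x))\bigr),$$

which is exactly $R$. So $\Sigma^{\neg\neg}$ becomes

$$R\Rightarrow R\ \cong\ \forall x\bigl(\mathrm{nat}(x)\wedge\mathrm{null}(f(x))\Rightarrow R\bigr).$$

This is the introduction rule of $R$, and $\mathsf{stop}^*=\lambda k.k$ proves it. Substituting $\mathsf{stop}^*$ for $z$ gives $u^*:C'$. We also have $t^*:C'\wedge\mathrm{null}(0)\Rightarrow R$ and $0:\exists Z\,Z\cong\mathrm{null}(0)$. Therefore $(t\star u\cdot\diamond)^*=t^*\langle u^*,0\rangle$ has type $R$. ∎

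## 5. An exact simulation gives (c)

The translation fails to follow the machine in one place. When the machine creates the suspended call $\mathsf{rec}\,a\,b\,\hat n$, the translated program creates $\lambda h.\mathsf{Rec}\,a^*\,T_{b^*}\,\bar n\,h$. We accept this term as a second translation of the call.

Define a relation $\triangleright$, read "is represented by", on terms, stacks and processes. It is generated by the equations for $(\cdot)^*$, read as inductive rules. For example, $t\triangleright t'$ and $w\triangleright w'$ give $tw\triangleright\lambda k.t'\langle w',k\rangle$. There is one additional rule:

$$a\triangleright a',\quad b\triangleright b'\quad\Longrightarrow\quad\mathsf{rec}\,a\,b\,\hat n\ \triangleright\ \lambda h.\,\mathsf{Rec}\,a'\,T_{b'}\,\bar n\,h.\tag{†}$$

Clearly $p\triangleright p^*$, representatives of closed terms are closed, and $\hat n$ is represented only by $\bar n$. If $t\triangleright t'$ and $w\triangleright w'$, then $t[w/x]\triangleright t'[w'/x]$, by induction on the derivation of $t\triangleright t'$.

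**Lemma 2.** *If $p\triangleright P$ and $p$ can take a step, then there are $q\triangleright Q$ with $p\succ^+q$ and $P\to^+Q$.*

*Proof.* Consider the last rule used to represent the head term of $p$. Primes denote the representatives occurring in $P$. By (1), $P$ reduces as follows.

$$
\begin{array}{l|l}
p&\text{reduct of }P\\\hline
tw\star\pi\quad\text{(ordinary rule)}&t'\langle w',\pi'\rangle\\
\lambda x.t\star w\cdot\pi&t'[w'/x]\,\pi'\\
\mathsf{cc}\star w\cdot\pi&w'\langle J_{\pi'},\pi'\rangle\\
\mathsf k_\rho\star w\cdot\pi&w'\rho'\\
\mathsf s\star\hat n\cdot w\cdot\pi&w'\langle\mathsf S\bar n,\pi'\rangle\\
\mathsf{rec}\star a\cdot b\cdot\hat n\cdot\pi&\mathsf{Rec}\,a'\,T_{b'}\,\bar n\,\pi'\\
\mathsf{rec}\,a\,b\,\hat n\star\pi\quad\text{(rule †)}&\mathsf{Rec}\,a'\,T_{b'}\,\bar n\,\pi'
\end{array}
$$

In the first five rows, the reduct represents the next state of the machine.

The process in the last row evaluates in three steps to the one above it, so we treat these two rows together. If $n=0$, the reduct reduces to $a'\pi'$, which represents $a\star\pi$. If $n=m+1$, it reduces to

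$$T_{b'}\,\bar m\,(\mathsf{Rec}\,a'\,T_{b'}\,\bar m)\,\pi'\ \to^3\ b'\langle\bar m,\ \lambda h.\mathsf{Rec}\,a'\,T_{b'}\,\bar m\,h,\ \pi'\rangle.$$

By (†), this represents $b\star\hat m\cdot(\mathsf{rec}\,a\,b\,\hat m)\cdot\pi$. ∎

**Proof of (c).** The machine is deterministic, and $\mathsf{stop}\star\hat n\cdot\diamond$ is final. Iterating Lemma 2 from $p\triangleright p^*$ therefore reaches this state. Its only representative is $(\lambda k.k)\langle\bar n,0\rangle$, which reduces to $\langle\bar n,0\rangle$. ∎

This completes the proof of the theorem. The reduction we constructed follows a fixed strategy: contract the leftmost available projection if there is one, and otherwise the head redex.

## 6. Comparison with the printed statements

This section is not needed for the proof. It shows that our two departures from [9] are necessary, and recovers the statements of [9] in corrected form.

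### The rule $(\top)$

The type preservation proof in [9, §8.2] omits the case of $(\top)$. Without $(\bot)$, both that proposition and part (b) fail.

To see this, evaluate $\mathrm{HA2}$ formulas in the standard model, except that every implication is declared false. The formula $\mathrm{nat}(0)$ is valid, and conversion and the quantifier rules preserve validity. So, without $(\bot)$, the constant $0$ never has an implication type. Hence no term containing $(\hat0\,\hat0)^*=\lambda k.\,0\langle0,k\rangle$ is typable. But if $t$ proves $E$, then so does $(\lambda z.t)(\hat0\,\hat0)$, by $(\top)$.

If the classical derivation avoids $(\top)$, our proof never uses $(\bot)$. In general, we can keep $\mathrm{HA2}$ exactly as printed by erasing dead code.

**Corollary.** *Let $\vdash t:E$. Obtain $t^\circ$ from $t^*$ by replacing the translation of each subterm typed by $(\top)$ with $\lambda k.k$. Then $\vdash t^\circ\langle u^*,0\rangle:R$ without $(\bot)$. This term reduces to $\langle\bar n,0\rangle$, where $n$ is the witness returned by $t\star u\cdot\diamond$.*

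*Proof.* Replace those subterms of $t$ by a new constant $\square$, which has no evaluation rule and has translation $\lambda k.k$. The resulting term $t_0$ is typed by the same derivation, and $t_0^*=t^\circ$. Sections 3–5 apply unchanged. They now use $(\bot)$ only for $\lambda k.k$, where it is derivable.

It remains to compare the witnesses of $t_0$ and $t$. Write $p_0\sqsubseteq p$ if $p$ results from $p_0$ by replacing occurrences of $\square$ with terms. This relation is compatible with substitution, and no machine rule inspects $\square$. So each step $p_0\succ q_0$ is matched by a step $p\succ q$ with $q_0\sqsubseteq q$. The run of $t_0\star u\cdot\diamond$ ends in a state $\mathsf{stop}\star\hat m\cdot\diamond$, which contains no $\square$. The run of $t\star u\cdot\diamond$ therefore ends in the same state. ∎

### Simulation up to inner conversion

Let $=_i$ be the equivalence generated by reductions under $\lambda$. The body of $(\mathsf{rec}\,a\,b\,\hat n)^*$ reduces to $\mathsf{Rec}\,a^*\,T_{b^*}\,\bar n\,h$, where $h$ is its bound variable. By induction, $q\triangleright Q$ therefore implies $q^*=_iQ$.

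Thus the table of Lemma 2, applied to $p\triangleright p^*$, gives the one-step simulation of [9, §8.3]. The "grand simulation" stated there says that $p\succ^*q$ implies $p^*\to^*Q=_iq^*$ for some $Q$. Iterating Lemma 2 proves this for every state $q$ of a run, except the three states skipped each time the last row is used. In particular, it holds for all final states.

At the skipped states it can fail. With $b=\lambda xy.y$, take

$$p=\mathsf{rec}\star\mathsf{stop}\cdot b\cdot\hat1\cdot\diamond\quad\succ^6\quad q=\mathsf{rec}\star\mathsf{stop}\cdot b\cdot\hat0\cdot\diamond.$$

Every occurrence of $\mathsf{pair}$ in $p^*$ heads a subterm $\langle M,N\rangle$ in which $M$ is an abstraction, or $M=\mathsf S0$, or $N$ is a pair. Substitution and reduction preserve this property, so no reduct of $p^*$ contains $\langle0,0\rangle$. But $q^*$ contains $\langle0,0\rangle$ outside every abstraction, and hence so does every $Q=_iq^*$.

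## References

[1] V. Blot, *Classical extraction in continuation models*, FSCD 2016, LIPIcs, article 13.

[2] F. Castro, L. Cohen, A. Grunfeld, É. Miquey, *Evidence-carrying transport across effects*, arXiv:2611.18147, 2026.

[3] L. Cohen, A. Grunfeld, D. Kirst, É. Miquey, *Syntactic effectful realizability in higher-order logic*, arXiv:2506.09458, 2025.

[4] J.-L. Krivine, *Lambda-calculus, types and models*, Ellis Horwood, 1993. (Background on Curry-style second-order arithmetic.)

[5] H. Friedman, *Classically and intuitionistically provably recursive functions*, in Higher Set Theory, Lecture Notes in Mathematics 669, 1978.

[6] T. Griffin, *A formulae-as-types notion of control*, POPL 1990.

[7] J.-L. Krivine, *Realizability in classical logic*, Panoramas et Synthèses 27, 2009.

[8] A. Miquel, *Relating classical realizability and negative translation for existential witness extraction*, TLCA 2009.

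[9] A. Miquel, *Existential witness extraction in classical realizability and via a negative translation*, Logical Methods in Computer Science 7(2:2), 2011; arXiv:1101.4364.

[10] É. Miquey, *Revisiting the duality of computation: an algebraic analysis of classical realizability models*, arXiv:1910.02732, 2019.

[11] C. Murthy, *An evaluation semantics for classical proofs*, LICS 1991.

[12] P. Oliva, T. Streicher, *On Krivine's realizability interpretation of classical second-order arithmetic*, Fundamenta Informaticae 84(2), 2008.

[13] G. Plotkin, *Call-by-name, call-by-value and the λ-calculus*, Theoretical Computer Science 1, 1975.

[14] T. Streicher, B. Reus, *Classical logic, continuation semantics and abstract machines*, Journal of Functional Programming 8(6), 1998.
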